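\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmpl}[thm]{Example}

\newcommand{\ran}{\operatorname{ran}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\irB}{\mathcal{B}}
\newcommand{\irC}{\mathcal{C}}
\newcommand{\irH}{\mathcal{H}}
\newcommand{\irK}{\mathcal{K}}
\newcommand{\irN}{\mathcal{N}}
\newcommand{\irX}{\mathcal{X}}

\begin{document}

\title[Asymptotic limits of contractions]{A short proof of the characterization of asymptotic limits of contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geh\'er determined the positive operators of the form $\lim_{n}T^{*n}T^n$, where $T$ is a Hilbert space contraction. We give a short proof of his theorem which treats all dimensions at once. Necessity follows from a rank count, and sufficiency from a single construction.
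\end{abstract}

\maketitle

\section{Introduction}

The long-term behaviour of orbits is a basic source of information about non-normal operators. Let $\irH$ be a complex Hilbert space, let $\irB(\irH)$ be the algebra of bounded operators on it, and let $T\in\irB(\irH)$ be a contraction, that is, $\|T\|\le 1$. The positive operators $T^{*n}T^n$ decrease, so they converge strongly to a positive contraction $A_T$, the \emph{asymptotic limit} of $T$. Letting $m\to\infty$ in $T^{*n}(T^{*m}T^m)T^n$ gives
\begin{equation}\label{inv_eq}
T^{*n}A_TT^n=A_T\qquad(n\in\N).
\end{equation}
Hence $A_T^{1/2}$ intertwines $T$ with an isometry. This device goes back to Sz.-Nagy \cite{SzN}, and it is a standard tool in the theory of contractions \cite{Ku,NFBK}. As usual, $T$ is of \emph{class $C_{\cdot 0}$} if $T^{*n}\to0$ strongly.

The operators that occur as asymptotic limits were characterized by Gy.~P.~Geh\'er. The result is the main theorem of \cite{Ge_contr}, and it appears in his dissertation as \cite[Theorems 2.3 and 2.4]{Ge_diss}. His proof is the only one known to us. It realizes a given operator $A$ by means of operator-weighted shifts $A^{-1/2}SA^{1/2}$, where $S$ carries each block of $A$ unitarily onto the next. Consecutive blocks must then have equal dimensions. Arranging this takes two construction lemmas, three cases in separable spaces and four further cases in non-separable ones. Necessity is proved first for separable spaces, and is then extended by decomposing $T$ into separable summands.

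We keep Geh\'er's formula for $T$ and his idea of moving the spectrum of $A$ towards $1$, but we do not match blocks. Our isometry sends each basis vector to the first available basis vector of \emph{any} higher block. This is the familiar greedy choice of distinct representatives, and it does not depend on the dimensions of the individual blocks. One scalar estimate then shows that $T$ is a contraction. For necessity we start from the classical fact that $(I-A_T)T^n\to0$ strongly (see \cite[Proposition 5.1]{KD}), and we use it to approximate $A_T$ by operators of controlled rank. Neither argument distinguishes separable from non-separable spaces.

The theorem is stated in Section \ref{stat_sec} and proved in Section \ref{proof_sec}. The proof uses only the spectral theorem, the spectral radius formula and recursion along a well-ordered set.

\section{Statement of the main result}\label{stat_sec}

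We follow the terminology of \cite{Ge_diss}. A positive contraction $A$ \emph{arises asymptotically} from a contraction $T$ if $A=A_T$. It does so \emph{in uniform convergence} if $\|T^{*n}T^n-A\|\to0$. The spectral subspace of $A$ belonging to a Borel set $\omega$ is denoted by $\irH(\omega)$. Dimension means Hilbert space dimension, and the rank of an operator is the dimension of the closure of its range. Thus the rank of $A$ is $\dim\irH(]0,1])$.

For an infinite cardinal $\kappa\le\dim\irH$, let $\irC_\kappa$ be the norm closure of the ideal of operators of rank less than $\kappa$. We write $r_\kappa(A)$ for the spectral radius of the image of $A$ in $\irB(\irH)/\irC_\kappa$. In particular, $r_{\aleph_0}$ is the essential spectral radius $r_e$.

\begin{thm}[Geh\'er]\label{main_thm}
Let $A$ be a positive contraction on a Hilbert space $\irH$ of any dimension, and put $\kappa=\dim\irH(]0,1])$. The following conditions are equivalent:
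\begin{itemize}
\item[\textup{(i)}] $A$ arises asymptotically from a contraction,
\item[\textup{(ii)}] $A$ arises asymptotically from a contraction in uniform convergence,
\item[\textup{(iii)}] either $A$ is a projection of finite rank, or $\kappa$ is infinite and $r_\kappa(A)=1$,
\item[\textup{(iv)}] $\dim\irH(]\delta,1])=\kappa$ for every $0\le\delta<1$.
\end{itemize}
If these conditions hold and $\dim\ker(I-A)$ is zero or infinite, then the contraction in \textup{(ii)} can be taken of class $C_{\cdot0}$.
\end{thm}

For $\dim\irH>\aleph_0$ this is \cite[Theorem 2.4]{Ge_diss}. For $\dim\irH=\aleph_0$ it is \cite[Theorem 2.3]{Ge_diss}: in that case $r_e(A)=1$ forces $\kappa=\aleph_0$, so the second alternative of (iii) simply reads $r_e(A)=1$. In finite dimensions the theorem says that the asymptotic limits are the orthogonal projections.

\section{Proofs}\label{proof_sec}

Fix any sequence $0=a_0<a_1<a_2<\dots$ tending to $1$, for instance $a_j=j/(j+1)$. We put $a_\infty=1$ and agree that $\infty+1=\infty$. The construction is contained in the following lemma.

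\begin{lem}\label{constr_lem}
Let $A$ be an injective positive contraction on a Hilbert space $\irH$ of infinite dimension $\kappa$. Suppose that $A$ satisfies \textup{(iv)} and that $\dim\ker(I-A)\in\{0,\kappa\}$. Then there is a contraction $T$ of class $C_{\cdot0}$ such that
\begin{equation}\label{rate_eq}
A\le T^{*n}T^n\le a_n^{-1}A\qquad(n\in\N).
\end{equation}
\end{lem}

\begin{proof}
For $j=0,1,2,\dots$ let
\[
\irX_j=\irH([a_j,a_{j+1}[),\qquad \irK_j=\irH([a_j,1]),
\]
and let $\irX_\infty=\irK_\infty=\ker(I-A)$. Choosing an orthonormal basis in each $\irX_j$ $(0\le j\le\infty)$, we obtain an orthonormal basis $\{e_\xi\}_{\xi<\kappa}$ of $\irH$. Here $\kappa$ is identified with the least ordinal of that cardinality. Define $j(\xi)$ by $e_\xi\in\irX_{j(\xi)}$.

For each $\xi$, the vectors $e_\eta$ with $j(\eta)\ge j(\xi)+1$ form a basis of $\irK_{j(\xi)+1}$, and there are $\kappa$ of them. This follows from (iv) if $j(\xi)<\infty$, and from the hypothesis on $\ker(I-A)$ if $j(\xi)=\infty$. Recursively, let $\varphi(\xi)$ be the least such $\eta$ outside the set
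\[
\{\zeta\colon\zeta\le\xi\}\cup\{\varphi(\zeta)\colon\zeta<\xi\}.
\]
It exists because this set has fewer than $\kappa$ elements. The map $\varphi$ is injective, and
\[
\varphi(\xi)>\xi,\qquad j(\varphi(\xi))\ge j(\xi)+1\qquad(\xi<\kappa).
\]
Hence $Ve_\xi=e_{\varphi(\xi)}$ defines an isometry with $V\irK_j\subseteq\irK_{j+1}$. In particular $\ran V\subseteq\irK_1$, where $A\ge a_1I$. So we may define the bounded operator
\[
T=(A|\irK_1)^{-1/2}\,VA^{1/2}.
\]
Since every $\irK_j$ reduces $A$, we have
\begin{equation}\label{intertw_eq}
A^{1/2}T^n=V^nA^{1/2},\qquad \ran T^n\subseteq\irK_n\qquad(n\in\N).
\end{equation}

\smallskip
\emph{$T$ is a contraction.}
Let $x\in\irH$ and write $A^{1/2}x=\sum_\xi c_\xi e_\xi$. Then $A^{1/2}Tx=\sum_\xi c_\xi e_{\varphi(\xi)}$. Each $\irX_j$ reduces $A$, and
\[
a_j\|z\|^2\le\|A^{1/2}z\|^2\le a_{j+1}\|z\|^2\qquad(z\in\irX_j).
\]
Apply the left inequality to the components of $Tx\in\irK_1$, and the right one to the components of $x$. Summing over $j$, we get
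\[
\|Tx\|^2\le\sum_\xi\frac{|c_\xi|^2}{a_{j(\varphi(\xi))}}\le\sum_\xi\frac{|c_\xi|^2}{a_{j(\xi)+1}}\le\|x\|^2 .
\]

\smallskip
\emph{$T$ satisfies \eqref{rate_eq}.}
By \eqref{intertw_eq}, we have $\|A^{1/2}T^nx\|=\|A^{1/2}x\|$, and $T^nx$ lies in $\irK_n$, where $a_nI\le A\le I$. Therefore
\[
a_n\|T^nx\|^2\le\|A^{1/2}x\|^2\le\|T^nx\|^2,
\]
which is \eqref{rate_eq}.

\smallskip
\emph{$T$ is of class $C_{\cdot0}$.}
The operator $V^*$ sends each basis vector either to $0$ or to a basis vector of smaller index. A strictly decreasing sequence of ordinals is finite, so for each $\xi$ we have $T^{*n}A^{1/2}e_\xi=A^{1/2}V^{*n}e_\xi=0$ for all large $n$. As $A$ is injective, the vectors $A^{1/2}e_\xi$ have dense linear span. Since $\|T^{*n}\|\le1$, it follows that $T^{*n}\to0$ strongly.
\end{proof}

We can now prove the theorem.

\begin{proof}[Proof of Theorem \ref{main_thm}]
Clearly (ii) implies (i). We show (i)$\Longrightarrow$(iv)$\Longrightarrow$(ii), obtaining the last assertion along the way, and then (iii)$\iff$(iv). Note that for finite $\kappa$, condition (iv) means that $\irH(]0,\delta])=\{0\}$ for all $\delta<1$, that is, that $A$ is a projection.

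\smallskip
(i)$\Longrightarrow$(iv):
Let $A=A_T$ and $0\le\delta<1$. Let $P$ be the orthogonal projection onto $\irH(]\delta,1])$, and let $d$ be its rank. Obviously $d\le\kappa$. From $(1-\delta)(I-P)\le I-A$ and \eqref{inv_eq} we get
\[
0\le(1-\delta)\,T^{*n}(I-P)T^n\le T^{*n}T^n-A .
\]
The right side tends to $0$ strongly. Hence the operators $B_n=T^{*n}PT^n$, which have rank at most $d$, converge weakly to $A$.

This forces $\kappa\le d$. Indeed, if $d$ is infinite, then $\ran A$ lies in $\bigvee_n\ran B_n$, whose dimension is at most $\aleph_0\cdot d=d$. If $d$ is finite, then for all $x_0,\dots,x_d\in\irH$ we have
\[
\det\big(\langle Ax_k,x_l\rangle\big)_{k,l=0}^d=\lim_{n\to\infty}\det\big(\langle B_nx_k,x_l\rangle\big)_{k,l=0}^d=0 .
\]
So $A^{1/2}x_0,\dots,A^{1/2}x_d$ are always linearly dependent, and again $\kappa\le d$.

\smallskip
(iv)$\Longrightarrow$(ii):
If $\kappa$ is finite, then $A$ is a projection and we take $T=A$. The last assertion of the theorem then concerns only $A=0$, for which it is clear.

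Let $\kappa$ be infinite. Put $\irN=\ker(I-A)$ if this space has dimension less than $\kappa$, and $\irN=\{0\}$ otherwise. Write
\[
\irH=\ker A\oplus\irN\oplus\irH',\qquad A=0\oplus I\oplus A'.
\]
Since $\dim\irN<\kappa$, removing $\irN$ does not change the dimension of any $\irH(]\delta,1])$. Thus Lemma \ref{constr_lem} applies to $A'$ and gives a contraction $T'$. Let $W$ be the identity on $\irN$ if $\dim\irN$ is finite, and a unilateral shift of multiplicity $\dim\irN$ on $\irN$ otherwise. Then $T=0\oplus W\oplus T'$ satisfies \eqref{rate_eq}, so
\[
\|T^{*n}T^n-A\|\le a_n^{-1}-1\to0 .
\]
Moreover, $T$ is of class $C_{\cdot0}$ unless $0<\dim\irN<\aleph_0$. This proves the last assertion as well.

\smallskip
(iii)$\iff$(iv):
Geh\'er deduces this from \cite[Lemma 5]{tE}; we give the direct argument. For finite $\kappa$, both conditions say that $A$ is a projection. Let $\kappa$ be infinite, and note that $r_\kappa(A)\le1$.

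If (iv) fails at $\delta$ and $P$ is as above, then $AP\in\irC_\kappa$. Hence $r_\kappa(A)\le\|A-AP\|\le\delta<1$.

Conversely, let $r_\kappa(A)<1$. By the spectral radius formula, $\|A^n-S\|<1$ for some $n\in\N$ and some operator $S$ of rank less than $\kappa$. Choose $0<\delta<1$ with $\|A^n-S\|<\delta^n$. On $\irH(]\delta,1])$ we have $\|A^nx\|\ge\delta^n\|x\|$, so $S$ is bounded below there. The dimension of this subspace is therefore at most the rank of $S$, and (iv) fails.
\end{proof}

\begin{rem}
The sequence $\{a_n\}$ was arbitrary. So, given any positive numbers $\varepsilon_n$, the contraction in (ii) can be chosen with $A\le T^{*n}T^n\le(1+\varepsilon_n)A$ for all $n\in\N$.
\end{rem}

We end with an example in which the blocks have unequal dimensions. In \cite{Ge_diss} such an operator falls under a separate case, where the eigenvalues are first regrouped into infinite blocks.

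\begin{exmpl}
Let $a_j=j/(j+1)$ and $\irH=L^2(0,\frac12)\oplus\ell^2(\N)$. Let $A$ act as multiplication by the variable on the first summand, and by $Af_j=a_jf_j$ on the standard basis $\{f_j\}_{j\in\N}$ of the second. Then $\irX_0=L^2(0,\frac12)$, whereas $\irX_j$ is one-dimensional for $j\in\N$. Take an orthonormal basis $\{g_k\}_{k\in\N}$ of $\irX_0$, and list the basis of $\irH$ as $g_1,f_1,g_2,f_2,\dots$. The recursion of Lemma \ref{constr_lem} gives
\[
Vg_k=f_{2k-1},\qquad Vf_k=f_{2k}\qquad(k\in\N).
\]
The resulting $C_{\cdot0}$-contraction $T$ satisfies $\|T^{*n}T^n-A\|\le1/n$.
\end{exmpl}

\end{document}
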